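\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\Sd}{{\mathbb{S}_{d-1}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\rr^d}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddiv}{{\rm div}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\fd}{\stackrel{f.d.}\longrightarrow}
\newcommand{\cd}{\stackrel{d}\longrightarrow}
\newcommand{\step}[1]{\vip\underline{\it Step #1.}}

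\begin{document}

\title[Kinetic Fokker-Planck equations with rough equilibria]
{Scaling limits of multi-dimensional kinetic Fokker-Planck equations with rough equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocity of a particle in dimension $d\geq 2$ is a reversible diffusion whose invariant density $m$ is merely measurable and of constant order on each dyadic annulus. Under a Hardy-type decay condition, we show that the position is asymptotically Gaussian if and only if the truncated fourth moment of $m$ is slowly varying, and that the invariance principle then holds. When $m$ is homogeneous of degree $-\beta$ at infinity, in the weak sense of homogenization theory, we find the scaling limit for every real $\beta$. It is Brownian if $\beta\geq d+4$, stable if $d\leq\beta<d+4$, and an integrated self-similar diffusion if $\beta<d$. In the last range our hypothesis is also necessary. This removes the product structure, the smoothness and the additional critical conditions from a theorem of Fournier and Tardif.
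\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation and references}

Let $m$ be a positive function on $\rd$. We study the kinetic model
\begin{equation}\label{eds}
V_t=v_0+W_t+\frac12\int_0^t\nabla\log m(V_s)\dd s,\qquad X_t=\int_0^tV_s\dd s,
\end{equation}
where $W$ is a Brownian motion. The law of $(X_t,V_t)$ solves the Fokker-Planck equation $\partial_tf+v\cdot\nabla_xf=\frac12\ddiv_v(m\nabla_v(f/m))$. Equilibria $m$ with polynomial tails arise in the laser cooling of atoms, see Barkai-Aghion-Kessler \cite{bak}, and the position may then diffuse anomalously.

\vip

For $m(v)=(1+|v|^2)^{-\beta/2}$, a diffusion limit was obtained by Nasreddine-Puel \cite{np} when $\beta>d+4$ and by Cattiaux-Nasreddine-Puel \cite{cnp} when $\beta=d+4$. Lebeau-Puel \cite{lp} found a fractional diffusion limit in dimension one. Probabilistic treatments of that dimension are due to Fournier-Tardif \cite{ft1} and B\'ethencourt \cite{be}.

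\vip

Our starting point is the main theorem of Fournier-Tardif \cite{ft}, which we quote from its 2018 preprint version. There $d\geq2$ and $m=U^{-\beta}$, where $U(v)=\Gamma(|v|)\gamma(v/|v|)$ with $\Gamma,\gamma$ smooth and $\Gamma(r)\sim r$. The rescaled position converges to a Brownian motion if $\beta\geq d+4$, to a stable process if $\beta\in[d,d+4)$, and to an integrated Bessel-type process if $\beta\in(d-2,d)$. For $\beta\geq d$, only finite-dimensional distributions are treated. The case $\beta=d+1$ involves an extra condition, and the case $\beta=d+4$ requires
\begin{equation}\label{extra}
\int_1^\infty |r\Gamma'(r)/\Gamma(r)-1|^2\,r^{-1}\dd r<\infty,
\end{equation}
a restriction which the authors report being unable to lift.

\vip

Later work is analytic and concerns the solution of the PDE. Bouin-Mouhot \cite{bm} obtained rates of convergence for $\beta\geq d$ and the explicit equilibrium above, and discussed extensions to comparable equilibria. Dechicha-Puel \cite{dp} gave a spectral proof for $\beta\in(d,d+4)$. Dechicha \cite{de} extended it, in the same range, to non-symmetric equilibria comparable to $(1+|v|)^{-\beta}$. He assumes that $\lambda^\beta m(\lambda v)$ converges pointwise and that $|\Delta\sqrt m|\leq C(1+|v|)^{-2}\sqrt m$, together with a condition on $\nabla m$.

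\vip

All these multi-dimensional results give sufficient conditions. Here we assume no regularity of $m$, we cover all exponents, and we obtain necessary and sufficient conditions in two of the three regimes.

\subsection{Main results}

Throughout, $d\geq2$, $v_0\in\rd$ is fixed, $\lv=1\lor|v|$ and $B_r=\{|v|<r\}$.

\begin{ass}\label{a1}
The function $m:\rd\to(0,\infty)$ is Borel, and there is $C_0$ such that $m(v)\leq C_0m(w)$ whenever $1/2\leq\lv/\langle w\rangle\leq2$.
\end{ass}

We set $\mu(\dd v)=m(v)\dd v$ and let $V$ be the diffusion with generator $L=(2m)^{-1}\ddiv(m\nabla)$ issued from $v_0$, see Subsection \ref{classic}. In the setting of \cite{ft} it is the solution of \eqref{eds}. As above, $X_t=\int_0^tV_s\dd s$. We introduce
$$
n(R)=\mu(R<|v|<2R),\qquad K(R)=\int_{B_R}\lv^4\dd\mu,\qquad b_R=\frac1{\mu(B_R)}\int_{B_R}v\dd\mu .
$$
One normalization serves for all the Gaussian and stable cases, critical or not:
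$$
T_R=\frac{R^6\mu(B_R)}{K(R)},\qquad X^R_t=\frac{X_{tT_R}-tT_Rb_R}{R^3}.
$$
The function $R\mapsto T_R$ is continuous on $[1,\infty)$ and $T_R\geq R^2$, so every large time is of the form $T_R$. We write $\fd$ for convergence of finite-dimensional distributions and $\cd$ for convergence in law in the space of continuous paths. Our first theorem assumes no asymptotic shape for $m$.

\begin{ass}\label{a2}
The function $R\mapsto\mu(B_R)$ is slowly varying (for instance, $\mu$ is finite), and there are $\eta\in(0,2)$ and $C$ such that $n(s)/s^2\leq C(r/s)^\eta\, n(r)/r^2$ for $1\leq r\leq s$.
\end{ass}

This holds whenever $m$ is comparable to $\lv^{-\beta}$ with $\beta\geq d$.

\begin{thm}\label{th1}
Suppose Assumptions \ref{a1} and \ref{a2}.

\vip

(i) Every sequence $R_k\to\infty$ has a subsequence along which $X^R\fd S$, where $S$ is a L\'evy process such that $e\cdot S_1$ is non-deterministic for all $e\in\Sd$.

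\vip

(ii) The following statements are equivalent.

\vip

(A) The function $K$ is slowly varying.

(B) There are symmetric positive-definite matrices $\Sigma_R$, bounded and with bounded inverses, such that $\Sigma_R^{-1}X^R\cd W$ as $R\to\infty$.

(C) There are $e\in\Sd$, $a_T>0$ and $c_T\in\rr$ such that $(e\cdot X_T-c_T)/a_T$ converges in law to the standard normal distribution as $T\to\infty$.

(D) For some $e\in\Sd$, the processes $e\cdot X^R$ are tight, as $R\to\infty$, in Skorokhod's $M_1$ topology.
\end{thm}

To identify a limit we need some information at infinity. Set $m_R(v)=R^dm(Rv)/n(R)$. On each annulus $\{r<|v|<s\}$ with $0<r<s$, these functions are bounded above and below uniformly in $R\geq1$. The notion of $H$-convergence used below is recalled in Subsection \ref{classic}.

\begin{defi}\label{ah}
We call $m$ asymptotically homogeneous if, on every such annulus and as $R\to\infty$, $m_R$ converges weakly-$*$ in $L^\infty$ to some $m_\infty$ and $m_RI_d$ $H$-converges to some matrix field $a_\infty$.
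\end{defi}

In that case $n(\lambda R)/n(R)\to\int_{\lambda<|v|<2\lambda}m_\infty>0$ for all $\lambda>0$. Hence $n$ is regularly varying, with an index that we write $d-\beta$, and we call $\beta$ the \emph{exponent} of $m$. Since $m_{\lambda R}(v)=\lambda^dm_R(\lambda v)n(R)/n(\lambda R)$, both $m_\infty$ and $a_\infty$ are homogeneous of degree $-\beta$. They are comparable to $|v|^{-\beta}$ and $|v|^{-\beta}I_d$.

If $m_R$ converges locally in measure, then $m$ is asymptotically homogeneous and $a_\infty=m_\infty I_d$. The definition also covers $m(v)=\lv^{-\beta}p(v)$ with $p$ periodic and bounded above and below, and it allows slowly varying factors.

\begin{thm}\label{th2}
Suppose Assumption \ref{a1}, and that $m$ is asymptotically homogeneous with exponent $\beta\in\rr$. Let $R\to\infty$.

\vip

(a) If $\beta\geq d+4$, then $X^R\cd\Sigma W$ for some symmetric positive-definite matrix $\Sigma$.

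\vip

(b) If $\beta\in[d,d+4)$, then $X^R\fd S$, where $S$ is an $\alpha$-stable L\'evy process, $\alpha=(\beta+2-d)/3$, and no $e\cdot S_1$ with $e\in\Sd$ is deterministic. For no $e\in\Sd$ are the processes $e\cdot X^R$ tight in the $M_1$ topology.

\vip

(c) If $\beta<d$, then $(R^{-1}V_{R^2t},R^{-3}X_{R^2t})_{t\geq0}\cd(\cV_t,\int_0^t\cV_s\dd s)_{t\geq0}$, where $\cV$ is the diffusion on $\rd$ with generator $(2m_\infty)^{-1}\ddiv(a_\infty\nabla)$ issued from $0$.
\end{thm}

The process $\cV$ is constructed in Section \ref{Sb}. Point (c) has a converse.

\begin{thm}\label{th3}
Suppose Assumption \ref{a1}, and that for some $\eta>0$ and $C$,
\begin{equation}\label{growth}
n(r)\leq C(r/s)^\eta n(s)\qquad\hbox{for } 1\leq r\leq s.
\end{equation}
Then the finite-dimensional distributions of $(R^{-3}X_{R^2t})_{t\geq0}$ converge as $R\to\infty$ if and only if $m$ is asymptotically homogeneous.
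\end{thm}

For power tails we obtain the following form of the theorem of \cite{ft}. Below, $b$ is the mean of $\mu/\mu(\rd)$, while $\alpha$, $\Sigma$, $S$ and $\cV$ are as in Theorem \ref{th2}, up to constant factors and, for $S$, a drift.

\begin{cor}\label{co}
Let $m=U^{-\beta}$ with $\beta\in\rr$, where $U>0$ is Borel and $U,1/U$ are locally bounded. Assume that $U(v)/|v|-\gamma(v/|v|)\to0$ as $|v|\to\infty$, for some Borel $\gamma>0$ on $\Sd$ with $\gamma,1/\gamma$ bounded. Then, as $\e\to0$,
$$
\begin{array}{lll}
(a)&\beta>d+4:&\e^{1/2}(X_{t/\e}-bt/\e)\cd\Sigma W_t,\\
(b)&\beta=d+4:&\e^{1/2}|\log\e|^{-1/2}(X_{t/\e}-bt/\e)\cd\Sigma W_t,\\
(c)&d+1<\beta<d+4:&\e^{1/\alpha}(X_{t/\e}-bt/\e)\fd S_t,\\
(d)&\beta=d+1:&\e(X_{t/\e}-b_{\e^{-1/3}}\,t/\e)\fd S_t,\\
(e)&d<\beta<d+1:&\e^{1/\alpha}X_{t/\e}\fd S_t,\\
(f)&\beta=d:&|\e\log\e|^{3/2}X_{t/\e}\fd S_t,\\
(g)&\beta<d:&\e^{3/2}X_{t/\e}\cd\int_0^t\cV_s\dd s.
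\end{array}
$$
\end{cor}

\subsection{Comments}

Condition \eqref{extra} is thus superfluous: Corollary \ref{co}-(b) applies for instance to $\Gamma(r)=2+r+\sin r$. By Theorem \ref{th1}, a two-sided bound by $\lv^{-d-4}$ already gives an invariance principle with matrix normalization. The Brownian limits hold in path space, whereas \cite{ft} expected the remainder in the martingale approximation not to be uniformly small. In the stable range the convergence cannot be upgraded to $J_1$ or $M_1$, even for a single coordinate.

\vip

Some special cases are not new. When $K(\infty)<\infty$, the invariance principle for the stationary process follows from Kipnis-Varadhan \cite{kv} and a Hardy inequality, see also \cite{ccg}. Truncated centerings at $\beta=d+1$ appear in \cite{ft,de}. The range $\beta\leq d-2$ was announced in \cite{ft} for product potentials. For reversible chains normalized by their standard deviation, Peligrad-Utev \cite{pu} relate the central limit theorem to its functional form. Our criterion (A) involves only the equilibrium, and is the analogue of the classical description of the Gaussian domain of attraction.

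\vip

The auxiliary equation \eqref{aux} below is a variant of the fluid mode of \cite{bm} and of the penalized equation of \cite{dp}. Those papers also use a Hardy inequality and express the stable exponent through a limit equation like \eqref{lim}. We use \eqref{aux} to build a martingale, and we never differentiate $m$. The converse in Theorem \ref{th1} comes from the identity \eqref{ident}.

\vip

We do not obtain a necessary and sufficient condition on $m$ in the stable range. Asymptotic homogeneity is not such a condition, see Remark \ref{notnec}. Nor do we give rates of convergence, or a closed formula for the stable law.

\subsection{Plan of the paper}

Section \ref{Si} describes the method and Section \ref{Sn} fixes the notation. In Section \ref{Sr} we approximate the characteristic function of $X^R$ and prove Theorem \ref{th1}-(i). Sections \ref{Ss} to \ref{Sc} deal in turn with the stable, integrated Bessel, diffusive and critical diffusive regimes. The appendix collects the classical results we use, some technical estimates and the proof of Corollary \ref{co}.

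\section{Informal proof when the mass is finite}\label{Si}

Nothing in this section is used later. Let $g(v)=R^{-3}\xi\cdot(v-b_R)$, and let $\kappa$ be a multiple of $\indiq_{B_1}$ with $\int\kappa\dd\mu=1$. We look for a function $H$ and a number $\psi$ such that
$$
-LH-igH=\psi\kappa,\qquad\int\kappa H\dd\mu=1.
$$
Then $H(V_t)\exp(i\int_0^tg(V_s)\dd s+\psi\int_0^t(\kappa/H)(V_s)\dd s)$ is a local martingale. The function $H$ is close to $1$ where $|v|\ll R$, and $\int_0^t\kappa(V_s)\dd s\simeq t/\mu(\rd)$. Hence $X^R$ is close to a L\'evy process with exponent $\psi T_R/\mu(\rd)$.

\vip

Now $\re\psi$ is the Dirichlet energy of $H$, which is of order $K(R)/R^6$. The velocities of order $R$ contribute about $n(R)/R^2$ to it. This contribution is negligible exactly when $K$ is slowly varying. In that case $\psi$ is almost quadratic in $\xi$ and $|V|$ remains much smaller than $R$. Otherwise $|V|$ reaches $R$ a finite number of times per macroscopic unit of time. Each such visit lasts about $R^2$ and displaces $X$ by about $R^3$, which produces a jump.

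\section{Notation}\label{Sn}

Assumption \ref{a1} is always in force, and so is Assumption \ref{a2} in Sections \ref{Sn}, \ref{Sr}, \ref{Ss}, \ref{Sd} and \ref{Sc}. By Potter's bounds and Karamata's theorem \cite{bgt}, the latter holds if $m$ is asymptotically homogeneous with $\beta\geq d$, and (A) holds if moreover $\beta\geq d+4$.

The constants $c,C>0$ depend only on $d$ and $m$, unless a subscript says otherwise. The symbols $o$ and $O$ refer to $R\to\infty$, all other parameters being fixed.

\vip

For complex functions we use the \emph{bilinear} form $\cE(f,\varphi)=\frac12\int\nabla f\cdot\nabla\varphi\dd\mu$, and we put $\cE(f)=\cE(f,\bar f)$. We write $\cE^R$ when the integral is restricted to $B_R$. Let $\kappa=\indiq_{B_1}/\mu(B_1)$ and $\kappa(f)=\int\kappa f\dd\mu$. Lemma \ref{hardy} gives the Hardy inequality
\begin{equation}\label{H}
\int_{B_r}|f-\kappa(f)|^2\lv^{-2}\dd\mu\leq C\int_{B_r}|\nabla f|^2\dd\mu,\qquad 2\leq r\leq\infty.
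\end{equation}
The cutoff $\chi_r(v)=1\land(2-|v|/r)_+$ satisfies $\cE(\chi_r)\leq n(r)/r^2$. We denote by $\sigma_r$ the exit time of $V$ from $B_r$, by $\zeta_r$ the hitting time of $\bar B_r$, and by $(\cF_t)$ the filtration of $V$. We set
$$
\Phi_R=K(R)/R^6=\mu(B_R)/T_R,\qquad g(v)=g_{R,\xi}(v)=R^{-3}\xi\cdot(v-b_R).
$$
Thus $\xi\cdot X^R_t=\int_0^{tT_R}g(V_s)\dd s$, and $|g|\leq3|\xi|R^{-2}$ on $B_{2R}$. The following facts, where $R\geq2$ and $A,r\geq1$, are checked in Subsection \ref{tech}:
\begin{gather}
n(AR)/(AR)^2\leq CA^{-\eta}\Phi_R,\qquad K(AR)\leq CA^6K(R),\label{e1}\\
\Phi_R\to0,\qquad b_R=o(R),\qquad R^2=o(T_R),\label{e2}\\
\int_{B_r}|v-b_R|^2\lv^2\dd\mu\leq4\sqrt{K(r)K(r\lor R)},\label{e3}\\
K\hbox{ is slowly varying}\iff n(R)/R^2=o(\Phi_R).\label{e4}
\end{gather}

\section{Representation of the characteristic function}\label{Sr}

\begin{lem}\label{ex}
Let $\rho\geq2$ and let $q:B_\rho\to\mathbb C$ be bounded and measurable, with $\re q\geq0$. There is a unique pair $(H,\psi)\in H^1_0(B_\rho)\times\mathbb C$ such that $\kappa(H)=1$ and
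\begin{equation}\label{aux}
\cE(H,\varphi)+\int qH\varphi\dd\mu=\psi\,\kappa(\varphi)\qquad\hbox{for all }\varphi\in H^1_0(B_\rho).
\end{equation}
The function $H$, extended by $0$, is continuous, $-L|H|\leq|\psi|\kappa$ in $B_\rho$, and $\|H\|_\infty=\sup_{B_1}|H|$. Moreover, for $1\leq r\leq\rho/2$,
\begin{equation}\label{energy}
\cE(H)+\Big|\psi-\int q\chi_r\dd\mu\Big|\leq CN_r,\quad\hbox{where}\quad N_r=\cE(\chi_r)+\int|q|^2\chi_r^2\lv^2\dd\mu.
\end{equation}
\end{lem}

\begin{proof}
Write $H=\chi_r+w$ with $\kappa(w)=0$. By the Lax-Milgram theorem, exactly one such $w$ makes the left side of \eqref{aux} vanish on the kernel of $\kappa$. That side is then a multiple of $\kappa(\varphi)$.

Testing with $\varphi\bar H/(|H|^2+\delta)^{1/2}$ for $\varphi\geq0$, taking real parts and letting $\delta\to0$ gives Kato's inequality $-L|H|\leq|\psi|\kappa$. By (F1) of Subsection \ref{classic}, $H$ is bounded, hence continuous, and the maximum principle applies to $|H|$ outside $B_1$.

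The choice $\varphi=\bar w$ gives $\cE(w)\leq|\cE(\chi_r,\bar w)+\int q\chi_r\bar w\dd\mu|$, which is at most $C(N_r\cE(w))^{1/2}$ by \eqref{H}. So $\cE(H)\leq CN_r$. The choice $\varphi=\chi_r$ gives $\psi-\int q\chi_r\dd\mu=\cE(H,\chi_r)+\int q\chi_r(H-1)\dd\mu$, and \eqref{H} bounds this by $CN_r$.
\end{proof}

\begin{nota}\label{cases}
We use Lemma \ref{ex} in three cases.

(I) $q=0$, and $\rho=AR$ for a fixed $A>0$ or $\rho=R^2$. We then write $p(\rho)$ for $\psi$.

(II) $q=\lambda/T_R$ for a fixed $\lambda>0$, and $\rho=R^2$.

(III) $q=-ig_{R,\xi}$ for a fixed $\xi\in\rd$, and $\rho=R^2$. We then set $\Psi_R(\xi)=\psi/\Phi_R$.
\end{nota}

\begin{lem}\label{est}
In all three cases, $|\psi|+\cE(H)=O(\Phi_R)$, $H\to1$ locally uniformly and $\|H\|_\infty\to1$. Furthermore:

\vip

(i) $c\,n(\rho)/\rho^2\leq p(\rho)\leq Cn(\rho)/\rho^2$;

(ii) in case (II), $\psi/\Phi_R\to\lambda$;

(iii) $\lim_{\xi\to0}\limsup_R|\Psi_R(\xi)|=0$ and $\liminf_R\re\Psi_R(\xi)\geq c|\xi|^2/(1+|\xi|)^2$;

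(iv) in case (III), $|H(v)-1|\leq C_\xi(\lv/R)^{\eta/2}+o(1)$, uniformly in $v$.
\end{lem}

\begin{proof}
Taking $\varphi=\bar H$ in \eqref{aux} shows that $\re\psi=\cE(H)$ in cases (I) and (III).

\step1 In case (I), the upper bound in (i) is \eqref{energy} with $r=\rho/2$. The lower bound is \eqref{H}, since $H=0$ on $\{\rho<|v|<2\rho\}$.

In case (II), take $r=AR$ with $A\geq1$. As $\mu(B_R)$ is slowly varying, $\int q\chi_r\dd\mu\sim\lambda\Phi_R$, and $\int q^2\chi_r^2\lv^2\dd\mu=O(\Phi_RR^2/T_R)=o(\Phi_R)$. By \eqref{e1} and \eqref{energy}, $\limsup|\psi/\Phi_R-\lambda|\leq CA^{-\eta}$, and we let $A\to\infty$.

In case (III), take again $r=AR$. By \eqref{e1} and \eqref{e3}, $N_r\leq C(A^{-\eta}+|\xi|^2A^6)\Phi_R$. Since $\int_{B_R}g\dd\mu=0$, we also have $|\int g\chi_r\dd\mu|\leq C|\xi|R^{-6}K(2AR)\leq C|\xi|A^6\Phi_R$. This gives the first claim of (iii). We have also proved that $|\psi|+\cE(H)=O(\Phi_R)$ in all cases.

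\step2 As $\Phi_R\to0$, \eqref{H} shows that $H\to1$ in $L^2_{loc}$. By (F1) applied to $|H|$, the functions $H$ are locally uniformly bounded. So $L(H-1)=qH-\psi\kappa$ tends to $0$ locally uniformly, and so does $H-1$, by (F1) again. Finally $\|H\|_\infty=\sup_{B_1}|H|\to1$.

\step3 We prove the lower bound in (iii). Let $e=\xi/|\xi|$ and $\varphi=\chi_R\lv^2\,e\cdot(v-b_R)$. By Assumption \ref{a1}, the variance of $e\cdot v$ under the normalized restriction of $\mu$ to $B_1$, or to an annulus $\{r<|v|<2r\}$, is at least $c$, respectively $cr^2$. Hence $\int g\varphi\dd\mu\geq c|\xi|K(R)/R^3$.

By \eqref{e1} and \eqref{e3}, $\cE(\varphi)+\int\varphi^2\lv^{-2}\dd\mu\leq CK(R)$. Also $|\kappa(\varphi)|\leq1+R$, and $|g|\leq12|\xi|\lv^{-2}$ on $B_{2R}$. Equation \eqref{aux} reads
$$
i\int g\varphi\dd\mu=\cE(H,\varphi)-i\int g\varphi(H-1)\dd\mu-\psi\kappa(\varphi).
$$
Using \eqref{H} and dividing by $K(R)/R^3$, we get $c|\xi|\leq C(1+|\xi|)(\re\Psi_R(\xi))^{1/2}+O(R^{-2})$.

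\step4 By (F2), $H(v)=\E_v[H(V_\tau)\exp(i\int_0^\tau g(V_s)\dd s)]$ with $\tau=\zeta_1\land\sigma_R$. Since $|g|\leq3|\xi|R^{-2}$ on $B_R$ and $1\land x\leq2(1-e^{-x})$,
$$
|H(v)-1|\leq\sup_{B_1}|H-1|+C_\xi\big(1-\E_v[e^{-\zeta_1/R^2};\zeta_1<\sigma_R]\big).
$$
Point (iv) now follows from Lemma \ref{return}.
\end{proof}

Let $\ell_t=\Phi_R\int_0^t\kappa(V_s)\dd s$ and $\tau_a=\inf\{t:\ell_t>a\}$. In each of the three cases, for $R$ large,
$$
Z_t=H(V_t)\exp\Big(-\int_0^tq(V_s)\dd s+\psi\int_0^t\frac\kappa H(V_s)\dd s\Big)
$$
is well defined. By (F2) and integration by parts, $Z$ stopped at $\tau_a\land\sigma_\rho$ is a martingale, and it is bounded uniformly in $R$. Since $H\to1$ on $B_1$, we have, uniformly in $t\leq\tau_a\land\sigma_\rho$ and in the randomness,
\begin{equation}\label{Z}
Z_t=H(V_t)\exp\Big(-\int_0^tq(V_s)\dd s+\frac{\psi}{\Phi_R}\ell_t\Big)+o(1).
\end{equation}

\begin{lem}\label{times}
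Fix $t>0$.

\vip

(i) In probability, $\tau_t/T_R\to t$ and $\sup_{s\leq t}|\ell_{sT_R}-s|\to0$.

(ii) For $\rho=AR$ or $\rho=R^2$, $\PR(\sigma_\rho>tT_R)=\exp(-tp(\rho)/\Phi_R)+o(1)$. For $\rho=R^2$ this tends to $1$.

(iii) In probability, $V_{tT_R}/R\to0$.
\end{lem}

\begin{proof}
The time $\sigma_\rho$ is finite, $H(V_{\sigma_\rho})=0$, and $V_{\tau_a}\in\bar B_1$ when $\tau_a<\infty$. So in cases (I) and (II), optional stopping and \eqref{Z} give
$$
\E[e^{-q\tau_a};\tau_a<\sigma_\rho]=e^{-a\psi/\Phi_R}+o(1).
$$
In case (II) the right side tends to $e^{-a\lambda}$ for each $\lambda>0$. Hence $\tau_a/T_R\to a$ for each $a>0$, and (i) follows by monotonicity. Case (I), used with $a$ slightly below and slightly above $t$, then gives the formula in (ii). Moreover $p(R^2)\leq CR^{-\eta}\Phi_R$ by \eqref{e1}.

\vip

By (ii) and \eqref{e1}, $\limsup_R\PR(|V_{tT_R}|\geq AR)\leq CtA^{-\eta}$. For (iii) it thus suffices to show that $\PR(V_{tT_R}\in D)\to0$, where $D=B_{AR}\setminus B_{\delta R}$. The law of $V_1$ is absolutely continuous. Up to an arbitrarily small error, we may therefore replace it by $h\mu$, with $h\geq0$ bounded, compactly supported and $\int h\dd\mu\leq1$.

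We use an argument of Nash type. Let $P_s$ be the semigroup, $s\geq4$, $f=P_{2s}h$ and $z=\|P_sh\|^2_{L^2(\mu)}=\int fh\dd\mu$. By the spectral theorem, $\|f\|^2_{L^2(\mu)}\leq z$ and $\cE(f)\leq z/s$. By \eqref{H},
$$
z\leq\kappa(f)+C_h\cE(f)^{1/2}\qquad\hbox{and}\qquad\kappa(f)^2\mu(B_{\sqrt s})\leq2\|f\|^2_{L^2(\mu)}+Cs\cE(f)\leq Cz.
$$
As $\mu(B_{\sqrt s})\leq Cs$, we find $z\leq C_h/\mu(B_{\sqrt s})$. Take $s=tT_R-1$, which eventually exceeds $R^2$. Then $\int_DP_sh\dd\mu\leq C_h(\mu(D)/\mu(B_R))^{1/2}$, and this tends to $0$ by slow variation.
\end{proof}

\begin{prop}\label{levy}
For $0=t_0<\dots<t_k$ and $\xi_1,\dots,\xi_k\in\rd$,
$$
\E\exp\Big(i\sum_j\xi_j\cdot(X^R_{t_j}-X^R_{t_{j-1}})\Big)=\exp\Big(-\sum_j(t_j-t_{j-1})\Psi_R(\xi_j)\Big)+o(1).
$$
\end{prop}

\begin{proof}
Fix $0\leq s<t$ and $\xi$, and consider case (III). Let $\tau=\tau_{t+1}\land\sigma_{R^2}$. By Lemma \ref{times}, $\PR(\tau>tT_R)\to1$. By \eqref{Z} and Lemmas \ref{est}-(iv) and \ref{times}, for each $u\in[0,t]$,
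\begin{equation}\label{Zu}
Z_{(uT_R)\land\tau}-\exp(i\xi\cdot X^R_u+u\Psi_R(\xi))\to0\quad\hbox{in probability,}
\end{equation}
and both terms are bounded. Let $Y_R$ be $\cF_{sT_R}$-measurable with $|Y_R|\leq1$. Multiply the martingale increment between $sT_R$ and $tT_R$ by $Y_R\exp(-i\xi\cdot X^R_s-t\Psi_R(\xi))$ and take expectations. This gives
$$
\E\big[Y_Re^{i\xi\cdot(X^R_t-X^R_s)}\big]=\E[Y_R]\,e^{-(t-s)\Psi_R(\xi)}+o(1),
$$
and we conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}-(i)]
By Proposition \ref{levy} and the first part of Lemma \ref{est}-(iii), $X^R_t$ is tight as $R\to\infty$ for each $t$. Choose a subsequence along which it converges in law for all rational $t$. For each $\xi$, the numbers $\Psi_R(\xi)$ are bounded and $\exp(-t\Psi_R(\xi))$ converges for all rational $t>0$. Hence $\Psi_R(\xi)$ has a limit $\Psi(\xi)$, and $\Psi$ is continuous at $0$. By Proposition \ref{levy} and L\'evy's continuity theorem, $X^R\fd S$, where $S$ is a L\'evy process with $\E e^{i\xi\cdot S_t}=e^{-t\Psi(\xi)}$. Finally $\re\Psi(\xi)>0$ for $\xi\neq0$ by Lemma \ref{est}-(iii).
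\end{proof}

\section{The stable regime}\label{Ss}

\begin{prop}\label{stable}
Let $m$ be asymptotically homogeneous with $\beta\in[d,d+4)$. For each $\xi$, there is a unique bounded $H_\xi\in H^1_{loc}(\rd\setminus\{0\})$ such that
\begin{equation}\label{lim}
\frac12\ddiv(a_\infty\nabla H_\xi)+i(\xi\cdot v)m_\infty H_\xi=0\ \hbox{ on }\rd\setminus\{0\},\qquad\int\frac{|H_\xi-1|^2}{|v|^{\beta+2}}\dd v<\infty.
\end{equation}
With $k=\int_{B_1}|v|^4m_\infty\dd v$, we have $\Psi_R(\xi)\to\Psi(\xi)$, where
\begin{equation}\label{Psi}
k\Psi(\xi)=\frac12\int a_\infty\nabla H_\xi\cdot\nabla\chi_1\dd v-i\int(\xi\cdot v)(\chi_1H_\xi-\indiq_{B_1})m_\infty\dd v.
\end{equation}
\end{prop}

\begin{proof}
\underline{\it Step 1.} Let $u$ be the difference of two solutions of \eqref{lim}. Apply the Caccioppoli inequality \eqref{cacc} with the cutoff $\chi_{1/\delta}-\chi_\delta$. Its right side tends to $0$ with $\delta$, because $\int|u|^2|v|^{-\beta-2}\dd v<\infty$. So $u$ is constant, and therefore zero.

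\step2 By Karamata's theorem, $K$ is regularly varying with index $d+4-\beta>0$, and $R^2\Phi_R/n(R)\to k$. Let $H$ be as in case (III) and $H^R(v)=H(Rv)$. By Lemma \ref{est} and \eqref{H},
$$
\|H^R\|_\infty+\int|\nabla H^R|^2m_R\dd v+\int_{|v|>1/R}|H^R-1|^2|v|^{-2}m_R\dd v=O(1).
$$
On a given annulus and for $R$ large, $m_R\geq c|v|^{-\beta}$, where $c$ does not depend on the annulus, and
$$
-\tfrac12\ddiv(m_R\nabla H^R)=i\,\xi\cdot(v-b_R/R)\,m_RH^R.
$$
Along a subsequence, $H^R$ converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ on $\rd\setminus\{0\}$. Since $b_R/R\to0$, the right side converges weakly in $L^2_{loc}$, hence strongly in $H^{-1}_{loc}$. By (F5), the limit solves \eqref{lim} and the fluxes converge. By Step 1, $H^R\to H_\xi$ and $m_R\nabla H^R\rightharpoonup a_\infty\nabla H_\xi$ along the whole family.

\step3 Take $\varphi=\chi_R$ in \eqref{aux} and recall that $\int_{B_R}g\dd\mu=0$. After rescaling,
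$$
\frac{R^2\psi}{n(R)}=\frac12\int m_R\nabla H^R\cdot\nabla\chi_1\dd v-i\int\xi\cdot(v-b_R/R)(\chi_1H^R-\indiq_{B_1})m_R\dd v.
$$
Step 2 allows us to pass to the limit outside $B_\delta$. By the Cauchy-Schwarz inequality, \eqref{H} and \eqref{e3}, the contribution of $B_\delta$ is at most $C_\xi(K(\delta R)/K(R))^{1/4}$, which tends to $C_\xi\delta^{(d+4-\beta)/4}$. The last integral in \eqref{Psi} converges absolutely by \eqref{lim} and the Cauchy-Schwarz inequality. Letting $\delta\to0$ gives \eqref{Psi}.
\end{proof}

The next lemma will also serve in Section \ref{Sd}.

\begin{lem}\label{m1}
Let $R\to\infty$ along a sequence on which $n(R)/(R^2\Phi_R)$ is bounded below. Then for every $e\in\Sd$, the processes $e\cdot X^R$ are not tight in the $M_1$ topology.
\end{lem}

\begin{proof}
By Lemmas \ref{est}-(i) and \ref{times}-(ii), $\liminf\PR(\sigma_R\leq T_R)>0$. The process $Y_t=V_{\sigma_R+R^2t}/R$ starts on $\Sd$ and is the diffusion associated with $m_R$. By (F3) and the Markov property, with conditional probability at least $c$, it stays in the ball $B(e,1/4)$ during $[1,2]$ and in $B(-e,1/4)$ during $[3,4]$.

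Since $b_R=o(R)$, the path $x=e\cdot X^R$ then increases by at least $1/2$ on the first of these intervals, and decreases by at least $1/2$ on the second. So, with probability bounded below, there are $t_1<t_2<t_3\leq2$ such that
$$
t_3-t_1\leq3R^2/T_R\qquad\hbox{and}\qquad x(t_2)\geq\max(x(t_1),x(t_3))+1/2.
$$
As $R^2/T_R\to0$, the oscillation condition for $M_1$ tightness \cite[Theorem 12.12.3]{wh} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}-(b)]
By Propositions \ref{levy} and \ref{stable} and Theorem \ref{th1}-(i), $X^R$ converges to a non-degenerate L\'evy process with exponent $\Psi$. By uniqueness in \eqref{lim}, $H_{s\xi}(v)=H_\xi(s^{1/3}v)$ for $s>0$. By \eqref{lim} again, \eqref{Psi} is unchanged if $\chi_1$ is replaced by any $\chi_r$. A change of variables then gives
$$
\Psi(s\xi)=s^\alpha\Psi(\xi)+\frac{is^\alpha}k\int(\xi\cdot v)(\indiq_{B_{s^{1/3}}}-\indiq_{B_1})m_\infty\dd v.
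$$
The last term is imaginary and linear in $\xi$, so $S$ is $\alpha$-stable. Lemma \ref{m1} applies because $n(R)/(R^2\Phi_R)\to1/k$.
\end{proof}

\begin{rk}\label{notnec}
Let $\beta\in(d,d+4)$ and $m(v)=\lv^{-\beta}(1+s(|v|)\sin|v|)$, where $4s(r)=2+\sin\log\log(3+r)$. Consider a sequence along which $s(R)\to s$. Then $m_R$ converges weakly to a multiple $m_\infty$ of $|v|^{-\beta}$. By the formula for laminates \cite{jko}, the $H$-limit is $m_\infty$ times the matrix with eigenvalue $\sqrt{1-s^2}$ in the radial direction and $1$ in the others. So $m$ is not asymptotically homogeneous.

However, $n$ is regularly varying, and the proofs above apply along any such sequence. By rotational invariance they give $\Psi_R(\xi)\to c_s|\xi|^\alpha$ with $c_s>0$. Hence, for $e\in\Sd$, the whole family $\Psi_R(e)^{-1/\alpha}X^R$ converges to the standard isotropic $\alpha$-stable process.
\end{rk}

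\section{The integrated Bessel regime}\label{Sb}

In this section we assume \eqref{growth} in place of Assumption \ref{a2}. It holds under the hypotheses of Theorem \ref{th2}-(c), by Potter's bounds. The process $V^R_t=V_{R^2t}/R$ is the diffusion associated with $m_R$, issued from $v_0/R$.

\begin{lem}\label{vdpi}
The measures $m_R(v)\dd v$ satisfy the doubling and Poincar\'e conditions of (F4), with constants independent of $R$.
\end{lem}

\begin{proof}
Both conditions are scale invariant, so we only consider $\mu$. We treat separately the balls that are far from the origin and the others, as in \cite{gs}. If $r\leq\langle x\rangle/10$, then $m$ is comparable to a constant on $B(x,2r)$ and both conditions are Euclidean.

Let $r>\langle x\rangle/10$. Then $B(x,2r)\subset B_{20r}\subset B(x,30r)$, and $\mu(B_{20r})\leq Cn(20r)$ by \eqref{growth}. The ball $B(x,r)$ contains a ball of radius $r/4$ on which $r/4\leq|v|\leq11r$, so $\mu(B(x,r))\geq c\,n(20r)$. This proves doubling. The Poincar\'e inequality follows from Lemma \ref{hardy}-(ii) applied on $B_{20r}$.
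\end{proof}

By (F5) and a diagonal argument, every sequence $R_k\to\infty$ has a subsequence along which, on all annuli, $m_R$ converges weakly-$*$ to some $\bar m$ and $m_RI_d$ $H$-converges to some $\bar a$. We call $(\bar m,\bar a)$ a \emph{tangent pair}. On each annulus $\{r<|v|<2r\}$, $m_R$ is comparable to its average, so $c\bar mI_d\leq\bar a\leq C\bar mI_d$. By \eqref{growth},
\begin{equation}\label{small}
\limsup_R\int_{B_\delta}m_R\dd v\leq C\delta^\eta\qquad(0<\delta<1).
\end{equation}
Hence $m_R\to\bar m$ weakly in $L^1_{loc}(\rd)$, and the inequalities of Lemma \ref{vdpi} pass to the limit.

The form $\frac12\int\bar a\nabla f\cdot\nabla\varphi\dd v$ on $C_c^\infty(\rd)$ is closable in $L^2(\bar m\dd v)$, since its coefficients are locally bounded above and below off the origin. By (F4), its closure defines a conservative Feller diffusion on $\rd$. We call $\cV$ this diffusion issued from $0$.

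\begin{prop}\label{bessel}
Along a sequence defining the tangent pair $(\bar m,\bar a)$, we have $V^R\cd\cV$.
\end{prop}

\begin{proof}
\underline{\it Step 1.} The Gaussian upper bound of (F4) and doubling give $\E|V^R_t-V^R_s|^4\leq C|t-s|^2$. So the laws of $V^R$ are tight.

\step2 Let $f\in C_c(\rd)$ and $u_R(x)=\E_x\int_0^\infty e^{-t}f(V^R_t)\dd t$. These functions are bounded by $\|f\|_\infty$, and they are equicontinuous by (F4). For $\varphi\in C^\infty_c(\rd)$,
\begin{equation}\label{res}
\int\Big(u_R\varphi+\frac12\nabla u_R\cdot\nabla\varphi\Big)m_R\dd v=\int f\varphi\,m_R\dd v,
\end{equation}
and $\int(u_R^2+|\nabla u_R|^2)m_R\dd v=O(1)$. Let $u$ be a locally uniform limit point. It is continuous, it belongs to $H^1_{loc}(\rd\setminus\{0\})$, and $\int(u^2+|\nabla u|^2)\bar m\dd v<\infty$. By (F5), $m_R\nabla u_R\rightharpoonup\bar a\nabla u$ away from the origin. The contribution of $B_\delta$ to \eqref{res} is $O(\delta^{\eta/2})$, by \eqref{small} and the Cauchy-Schwarz inequality. So $u$ satisfies the limit version of \eqref{res}.

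Next, $u$ lies in the domain of the limit form. Indeed, after cutting off at infinity and subtracting $u(0)\chi_1$, we may assume that $u$ has compact support and $u(0)=0$. It is then the limit, in the form norm, of the functions $(u-\delta)_+-(u+\delta)_-$. These vanish near the origin and can be mollified. Consequently $u=G_1f$, where $G_1$ is the resolvent of $\cV$, and $u_R\to G_1f$ locally uniformly.

\step3 The process $u_R(V^R_t)-\int_0^t(u_R-f)(V^R_s)\dd s$ is a martingale, bounded on bounded time intervals. By Step 2, every limit point of $V^R$ solves the martingale problem for the pairs $(G_1f,G_1f-f)$, $f\in C_c(\rd)$, and starts from $0$. The functions $G_1f$ form a core for the Feller generator of $\cV$. The solution is therefore unique \cite[Theorem 4.4.1]{ek}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th2}-(c) and \ref{th3}]
The function $m$ is asymptotically homogeneous exactly when it has only one tangent pair. Since $R^{-3}X_{R^2t}=\int_0^tV^R_s\dd s$, Proposition \ref{bessel} gives Theorem \ref{th2}-(c) and the sufficiency in Theorem \ref{th3}.

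Conversely, suppose that the finite-dimensional distributions converge. Then $\int_0^\cdot\cV_s\dd s$ has the same law for all tangent pairs, and so does its derivative $\cV$. By (F4), $\cV_1$ has a positive density and the transition kernel is continuous in the starting point. So the law of $\cV$ determines the transition density $k_t(x,y)$ with respect to Lebesgue measure. Now $k_1(x,y)/k_1(y,x)=\bar m(y)/\bar m(x)$ a.e., and $\int_{1<|v|<2}\bar m=1$, so $\bar m$ is determined. The semigroup on $L^2(\bar m\dd v)$ then determines the Dirichlet form, hence $\bar a$.
\end{proof}

In the setting of \cite{ft} with $\beta\in(d-2,d)$, uniqueness of limits shows that $\cV$ is the process built there from Bessel excursions.

\section{The diffusive regime}\label{Sd}

By the Lax-Milgram theorem, \eqref{H} and \eqref{e3}, for $R\geq2$ there is a unique $f_R\in H^1(B_R;\rd)$ such that $\kappa(f_R)=0$ and
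\begin{equation}\label{corr}
\cE^R(f_R,\varphi)=\int_{B_R}(v-b_R)\varphi\dd\mu\qquad\hbox{for all }\varphi\in H^1(B_R).
\end{equation}
It satisfies $\cE^R(\xi\cdot f_R)\leq C|\xi|^2K(R)$. We define the bounded symmetric matrices $\Sigma_R\geq0$ by
$$
|\Sigma_R\xi|^2=2\,\cE^R(\xi\cdot f_R)/K(R),\qquad\xi\in\rd.
$$

\begin{lem}\label{gauss}
If $K$ is slowly varying, then $\Psi_R(\xi)=\frac12|\Sigma_R\xi|^2+o(1)$ for each $\xi$.
\end{lem}

\begin{proof}
Let $H$ be as in case (III), $f=R^{-3}\xi\cdot f_R$ and $\chi=\chi_{R/2}$. We must show that $\psi=\cE^R(f)+o(\Phi_R)$. We know that $\cE^R(f,\varphi)=\int_{B_R}g\varphi\dd\mu$, and that $\cE^R(f)$, $\cE(H)$, $\int_{B_R}f^2\lv^{-2}\dd\mu$ and $\int|H-1|^2\lv^{-2}\dd\mu$ are $O(\Phi_R)$. Also $H=O(1)$, and $g=O(R^{-2})$ on $B_R$. By slow variation, for each $\delta\in(0,1)$,
\begin{equation}\label{outer}
\int_{B_R\setminus B_{\delta R}}\lv^{-2}\dd\mu=o(\Phi_R)\qquad\hbox{and}\qquad\int_{B_R\setminus B_{R/2}}|\nabla H|^2\dd\mu=o(\Phi_R).
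\end{equation}
For the second estimate we used \eqref{cacc}, which gives the bound $Cn(R)/R^2$, and \eqref{e4}.

Taking $\varphi=\chi$ in \eqref{aux} and using \eqref{outer}, we find
$$
\psi=-i\int_{B_R}gH\dd\mu+o(\Phi_R)=-i\,\cE^R(f,H)+o(\Phi_R).
$$
Now take $\varphi=\chi f$, for which $\kappa(\varphi)=0$. By \eqref{outer}, $\cE(H,\chi f)=\cE^R(H,f)+o(\Phi_R)$. Hence
$$
\cE^R(H,f)=i\,\cE^R(f)+i\int_{B_R}gf(\chi H-1)\dd\mu+o(\Phi_R).
$$
Let $\delta<1/2$. On $B_{\delta R}$ we have $|g|\leq C_\xi\delta^2\lv^{-2}$, so this ball contributes at most $C_\xi\delta^2\Phi_R$ to the last integral. The rest is $O(\int_{B_R\setminus B_{\delta R}}|f|\lv^{-2}\dd\mu)$, which is $o(\Phi_R)$ by the Cauchy-Schwarz inequality and \eqref{outer}. Letting $\delta\to0$ and combining the two displays completes the proof.
\end{proof}

The following lemma shows that $\Psi_R$ cannot be quadratic in any other situation.

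\begin{lem}\label{nongauss}
For $e\in\Sd$ and $R$ large, $4\,\re\Psi_R(e)-\re\Psi_R(2e)\geq c\,n(R)/(R^2\Phi_R)$.
\end{lem}

\begin{proof}
\underline{\it Step 1.} Let $g=g_{R,e}$. For $s\in\rr$, let $(H_s,\psi_s)$ correspond to case (III) with $\xi=se$, and put $a_s=\re\psi_s=\cE(H_s)$. By uniqueness, $H_{-s}=\bar H_s$ and $\psi_{-s}=\bar\psi_s$. Test the equation for $H_s$ with $H_{-t}$, and the equation for $H_{-t}$ with $H_s$. Eliminating $\int gH_sH_{-t}\dd\mu$ gives
$$
(s+t)\,\cE(H_s,\bar H_t)=s\bar\psi_t+t\psi_s.
$$
In particular $\re\cE(H_2,\bar H_1)=(2a_1+a_2)/3$ and $\cE(H_1,H_0)=\cE(H_2,H_0)=a_0$. For $D=H_2-2H_1+H_0$, expanding $\cE(D)$ thus yields
\begin{equation}\label{ident}
4a_1-a_2=3\,\cE(D)+3a_0.
\end{equation}

\step2 Let $A\geq4$, $Q=B(ARe,R)$ and $Q'=B(ARe,R/2)$. On $Q$ we have $g\geq(A-2)/R^2$, and $m$ varies by a factor at most $C_0$. Apply the second inequality in \eqref{cacc} with a cutoff that equals $1$ on $Q'$ and vanishes outside $Q$. Since $\|H_s\|_\infty\leq2$ for $R$ large,
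$$
\int_{Q'}|H_s|^2\dd\mu\leq\frac{C}{A-2}\,\mu(Q')\qquad(s=1,2),
$$
with $C$ independent of $A$. We fix $A$ so large that $C/(A-2)\leq10^{-2}$. Then $\mu(Q')\geq c\,n(R)$.

On the other hand, \eqref{H}, Lemma \ref{est}-(i) and Assumption \ref{a2} give
$$
\int_{Q'}|H_0-1|^2\dd\mu\leq CR^2p(R^2)\leq CR^{-\eta}n(R).
$$
Hence $\int_{Q'}|D|^2\dd\mu\geq\mu(Q')/4$ for $R$ large. As $\kappa(D)=0$, \eqref{H} gives $\cE(D)\geq c\,n(R)/R^2$. We conclude by \eqref{ident}, since $a_0\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}-(ii)]
\underline{\it Step 1: (A) implies (B).} By Lemmas \ref{gauss} and \ref{est}-(iii), every limit point $\Sigma$ of the bounded family $\Sigma_R$ satisfies $|\Sigma e|\geq c$ for all $e\in\Sd$. So $\Sigma_R^{-1}$ is bounded for $R$ large. By Proposition \ref{levy}, $X^R\fd\Sigma W$ along any sequence on which $\Sigma_R\to\Sigma$. It remains to prove tightness.

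Fix $t>0$ and $\xi$. By \eqref{e4}, $p(\delta R)=o(\Phi_R)$ for each $\delta>0$. So Lemma \ref{times}-(ii) shows that $\sup_{u\leq tT_R}|V_u|/R\to0$ in probability. By Lemmas \ref{est}-(iv) and \ref{times}-(i), the convergence \eqref{Zu} is therefore uniform in $u\in[0,t]$.

Let $\delta_R\to0$, and let $s_R\leq t-\delta_R$ be stopping times for $(\cF_{uT_R})_{u\geq0}$. Apply optional stopping to $Z$ between $s_RT_R$ and $(s_R+\delta_R)T_R$, as in Proposition \ref{levy}. This gives
$$
\E\exp\big(i\xi\cdot(X^R_{s_R+\delta_R}-X^R_{s_R})\big)\to1
$$
for all $\xi$, so the increment tends to $0$ in probability. By Aldous's criterion \cite{al}, $X^R$ is tight for $J_1$. Having continuous paths, it is tight for locally uniform convergence.

\step2 Statement (B) implies (D). It also implies (C), because $e\cdot X^R_1/|\Sigma_Re|$ is asymptotically standard normal and every large time is some $T_R$.

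\step3 Suppose that (A) fails. By \eqref{e4}, $n(R)/(R^2\Phi_R)$ is bounded below along some sequence $R\to\infty$. By Lemma \ref{m1}, (D) fails. Extract a subsequence along which $X^R\fd S$ and $\Psi_R\to\Psi$, as in the proof of point (i). If (C) held, the convergence of types theorem would force the non-degenerate variable $e\cdot S_1$ to be Gaussian. We would then have $\re\Psi(2e)=4\,\re\Psi(e)$, contrary to Lemma \ref{nongauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}-(a) when $K(\infty)<\infty$]
This case includes all $\beta>d+4$. By Theorem \ref{th1}, we only have to show that $\Sigma_R$ converges. Fix $e\in\Sd$, and note that $b_R\to b$. By \eqref{H}, the real functions $\varphi\in H^1_{loc}(\rd)$ with $\kappa(\varphi)=0$ and $\cE(\varphi)<\infty$ form a Hilbert space. It contains a unique $f$ such that $\cE(f,\varphi)=\int e\cdot(v-b)\varphi\dd\mu$ for all its elements $\varphi$.

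The functions $\indiq_{B_R}\nabla(e\cdot f_R)$ and $\indiq_{B_R}(e\cdot f_R)/\lv$ are bounded in $L^2(\mu)$, and $\indiq_{B_R}\lv(v-b_R)\to\lv(v-b)$ strongly in $L^2(\mu)$. By \eqref{corr}, the former therefore converge weakly to $\nabla f$ and $f/\lv$. Thus $\cE^R(e\cdot f_R)=\int_{B_R}e\cdot(v-b_R)(e\cdot f_R)\dd\mu\to\cE(f)$, and $|\Sigma_Re|^2\to2\cE(f)/K(\infty)$.
\end{proof}

\section{The critical diffusive regime}\label{Sc}

It remains to treat the case where $\beta=d+4$ and $K(\infty)=\infty$. For $\phi\in H^1(\Sd)$, set $D\phi=3\phi\,\theta+\nabla_S\phi$, so that $\nabla(r^3\phi(\theta))=r^2D\phi(\theta)$ in polar coordinates. Fix $e\in\Sd$. By the Lax-Milgram theorem, there is a unique $\phi_e\in H^1(\Sd)$ such that
$$
\int_\Sd a_\infty D\phi_e\cdot D\phi\dd\theta=2\int_\Sd(e\cdot\theta)\phi\,m_\infty\dd\theta\qquad\hbox{for all }\phi\in H^1(\Sd).
$$
The function $f_\infty(r\theta)=r^3\phi_e(\theta)$ solves $-\frac12\ddiv(a_\infty\nabla f_\infty)=(e\cdot v)m_\infty$ on $\rd\setminus\{0\}$. Indeed, a test function $r^3\phi(r,\theta)$ has gradient $r^2(D\phi+r\partial_r\phi\,\theta)$. Since $\beta=d+4$, the radial integration is against $\dd r/r$, and the term containing $r\partial_r\phi$ integrates to zero.

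\begin{proof}[Proof of Theorem \ref{th2}-(a) when $K(\infty)=\infty$]
By Theorem \ref{th1}, it suffices to prove that
\begin{equation}\label{Sigma}
|\Sigma_Re|^2\to2\int_\Sd(e\cdot\theta)\phi_e\,m_\infty\dd\theta\Big/\int_\Sd m_\infty\dd\theta.
\end{equation}
We build an approximation of $e\cdot f_R$ by gluing local solutions.

\step1 Let $O=\{1/4<|v|<4\}$. Let $w^r\in f_\infty+H^1_0(O)$ solve $-\frac12\ddiv(m_r\nabla w^r)=(e\cdot v)m_r$. By (F5), $w^r\to f_\infty$ as $r\to\infty$, weakly in $H^1(O)$ and strongly in $L^2(O)$. The function $w_j(v)=8^jw^{2^j}(2^{-j}v)$ solves $-Lw_j=e\cdot v$ on $2^jO$. Set
$$
\Lambda_j=16^jn(2^j),\qquad\|u\|_j^2=\int_{2^{j-1}<|v|<2^{j+1}}(|\nabla u|^2+u^2|v|^{-2})\dd\mu,
$$
so that $\|w_j\|_j^2\leq C\Lambda_j$. On $2^jO\cap2^{j+1}O$, the difference $w_{j+1}-w_j$ is $L$-harmonic. Its mean square there is $o(64^j)$ as $j\to\infty$, because $f_\infty$ is homogeneous of degree $3$. By \eqref{cacc}, its energy on $\{2^j<|v|<2^{j+1}\}$ is $o(\Lambda_j)$.

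\step2 Let $\omega_j=\chi_{2^j}-\chi_{2^{j-1}}$, let $N$ satisfy $2^{N+1}\leq R<2^{N+2}$, and set $\tilde f=\sum_{j=1}^N\omega_jw_j$. By Step 1, $\|\tilde f-w_j\|_j^2\leq\e_j\Lambda_j$ for $1<j<N$, where $\e_j\to0$ does not depend on $N$. For $j=1$ and $j=N$ the bound $C\Lambda_j$ holds. Since $K$ is slowly varying and unbounded,
$$
\sum_{j\leq N}\Lambda_j\leq CK(R),\qquad1+\Lambda_N+\sum_{j\leq N}\e_j\Lambda_j=o(K(R)).
$$

Let $\varphi\in H^1(B_R)$ be real with $\kappa(\varphi)=0$. By \eqref{H}, $\sum_{j=1}^N\|\varphi\|_j^2\leq C\cE^R(\varphi)$. For $1\leq j\leq N$,
$$
\Big|\cE(\tilde f,\omega_j\varphi)-\int(e\cdot v)\omega_j\varphi\dd\mu\Big|=|\cE(\tilde f-w_j,\omega_j\varphi)|\leq C\|\tilde f-w_j\|_j\|\varphi\|_j.
$$
The remaining part $(1-\sum_{j=1}^N\omega_j)\varphi$ is supported in $\{|v|\leq2\}\cup\{|v|\geq2^N\}$. It contributes at most $C((1+\Lambda_N)\cE^R(\varphi))^{1/2}$ to $\cE^R(\tilde f,\varphi)$ and to $\int_{B_R}(e\cdot v)\varphi\dd\mu$. Finally $|\int_{B_R}(e\cdot b_R)\varphi\dd\mu|\leq C\cE^R(\varphi)^{1/2}$, because $\int\lv^2\dd\mu<\infty$. Summing these bounds and using \eqref{corr}, we obtain, uniformly in $\varphi$,
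$$
|\cE^R(\tilde f-e\cdot f_R,\varphi)|\leq o(K(R)^{1/2})\,\cE^R(\varphi)^{1/2}.
$$
The choice $\varphi=\tilde f-e\cdot f_R$ gives $\cE^R(\tilde f-e\cdot f_R)=o(K(R))$.

\step3 By Step 2 and \eqref{corr} with $\varphi=\tilde f$,
$$
\cE^R(e\cdot f_R)=\int(e\cdot v)\tilde f\dd\mu+o(K(R))=\sum_{j=1}^N\Lambda_j\int_{1<|v|<2}(e\cdot v)w^{2^j}m_{2^j}\dd v+o(K(R)).
$$
Likewise $K(R)=\sum_{j=1}^N\Lambda_j\int_{1<|v|<2}|v|^4m_{2^j}\dd v+o(K(R))$. As $j\to\infty$, these two integrals tend to $\log2$ times $\int_\Sd(e\cdot\theta)\phi_em_\infty\dd\theta$ and $\int_\Sd m_\infty\dd\theta$ respectively. Since $\sum_j\Lambda_j=\infty$, \eqref{Sigma} follows.
\end{proof}

\begin{rk}
If $a_\infty=m_\infty I_d$ with $m_\infty$ radial, then $\phi_e=2(e\cdot\theta)/(d+8)$ and $\Sigma^2=\frac4{d(d+8)}I_d$. After the change of normalization, this is the constant found in \cite{ft}.
\end{rk}

\section{Appendix}

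\subsection{Classical results}\label{classic}

Equations are understood in the weak sense.

\vip

(F1) \emph{Elliptic estimates} \cite[Chapter 8]{gt}. If $m$ is comparable to a constant on $B=B(x,r)$, $u\geq0$ and $-Lu\leq F$ on $B$ for a constant $F\geq0$, then
$$
\sup_{B(x,r/2)}u\leq C\Big(\frac1{\mu(B)}\int_Bu^2\dd\mu\Big)^{1/2}+Cr^2F.
$$
This applies to $|u|$ when $|Lu|\leq F$. On a ball or an annulus, the maximum principle holds, and subsolutions with bounded source and zero boundary values are bounded above. Solutions with bounded source and locally constant boundary values are continuous up to the boundary.

\vip

(F2) \emph{The process} \cite{fot,st}. The closure of $(\cE,C_c^\infty)$ in $L^2(\mu)$ defines a diffusion that can start from every point and has a continuous symmetric transition density. It does not explode, since $\mu(B_r)$ grows polynomially, and it leaves bounded sets in finite time. Let $O$ be a ball or an annulus, and let $u\in H^1(O)\cap C(\bar O)$ with $Lu$ bounded. Then $u(V_t)-\int_0^tLu(V_s)\dd s$, stopped on leaving $O$, is a martingale from every starting point.

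\vip

(F3) \emph{Killed kernels} \cite{ar,st}. Let $O$ be a ball or an annulus on which the weight lies between two positive constants. The density at time $1$ of the diffusion killed outside $O$ is bounded below on each compact subset of $O\times O$. The bound depends only on these constants, on $O$ and on the compact set.

\vip

(F4) \emph{Heat kernel bounds} \cite{st,hk}. Consider the closure in $L^2(\nu)$, where $\nu=w\dd v$, of a closable form $\frac12\int a\nabla f\cdot\nabla\varphi\dd v$ on $C_c^\infty(\rd)$, with $a$ symmetric and comparable to $wI_d$. Assume that, for all balls and all smooth $f$,
$$
\nu(B(x,2r))\leq C\nu(B(x,r)),\qquad\inf_{z\in\rr}\int_{B(x,r)}|f-z|^2\dd\nu\leq Cr^2\int_{B(x,30r)}|\nabla f|^2\dd\nu.
$$
Then the associated diffusion is conservative and Feller. Its density with respect to $\nu$ is positive, continuous and at most $C\nu(B(x,\sqrt t))^{-1}e^{-c|x-y|^2/t}$. Moreover, for some $\gamma_0\in(0,1)$, $|P_tf(x)-P_tf(y)|\leq C\|f\|_\infty(|x-y|/\sqrt t)^{\gamma_0}$. These constants depend only on those in the hypotheses.

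\vip

(F5) \emph{$H$-convergence} \cite{mt,jko}. Let $a_k$ be symmetric matrix fields on a bounded open set $O$, with $\lambda I_d\leq a_k\leq\Lambda I_d$ and $\lambda>0$. They $H$-converge to $a$ if, for each $F\in H^{-1}(O)$, the solutions $u_k\in H^1_0(O)$ of $-\ddiv(a_k\nabla u_k)=F$ converge weakly to the solution $u$ for $a$, and $a_k\nabla u_k\rightharpoonup a\nabla u$ in $L^2$. Every such sequence has an $H$-convergent subsequence, whose limit is symmetric with the same bounds. The notion is local, and is implied by convergence in measure. If $a_k$ $H$-converges to $a$, $u_k\rightharpoonup u$ in $H^1_{loc}$ and $\ddiv(a_k\nabla u_k)$ converges strongly in $H^{-1}_{loc}$, then $a_k\nabla u_k\rightharpoonup a\nabla u$ in $L^2_{loc}$.

\subsection{Functional inequalities}

Suppose that $-Lu=i\vartheta u$, with $\vartheta$ real and bounded, near the support of a real Lipschitz cutoff $\varphi$. Testing with $\varphi^2\bar u$ and separating real and imaginary parts gives the Caccioppoli inequalities
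\begin{equation}\label{cacc}
\int\varphi^2|\nabla u|^2\dd\mu\leq4\int|u|^2|\nabla\varphi|^2\dd\mu,\qquad\Big|\int\vartheta\varphi^2|u|^2\dd\mu\Big|\leq2\int|u|^2|\nabla\varphi|^2\dd\mu.
\end{equation}
Up to constants, the same holds for the coefficients $(m_\infty,a_\infty)$. For pure powers, point (i) below is a classical Hardy-Poincar\'e inequality \cite{bbdgv}.

\begin{lem}\label{hardy}
(i) Assumptions \ref{a1} and \ref{a2} imply \eqref{H}.

(ii) Assumption \ref{a1} and \eqref{growth} imply that $\inf_z\int_{B_r}|f-z|^2\dd\mu\leq Cr^2\int_{B_r}|\nabla f|^2\dd\mu$ for $r\geq2$.
\end{lem}

\begin{proof}
We may take $r$ finite. Choose $1=r_0<\dots<r_N=r$ with $r_j/r_{j-1}\in[2,4]$. Let $D_0=B_1$, $D_j=B_{r_j}\setminus B_{r_{j-1}}$ and $\mu_j=\mu(D_j)$. Let $f_j$ be the $\mu$-average of $f$ on $D_j$, and $e_j=\int_{D_{j-1}\cup D_j}|\nabla f|^2\dd\mu$, with $e_0=e_1$. Since $d\geq2$, the set $D_{j-1}\cup D_j$ is connected. The Euclidean Poincar\'e inequality and Assumption \ref{a1} give
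$$
\int_{D_j}|f-f_j|^2\dd\mu\leq Cr_j^2e_j,\qquad\mu_j|f_j-f_{j-1}|^2\leq Cr_j^2e_j.
$$
Under Assumption \ref{a2}, summing over $1\leq j\leq k$ yields $\sqrt{\mu_k}\,r_k^{-1}|f_k-f_0|\leq C\sum_{j\leq k}2^{-\eta(k-j)/2}\sqrt{e_j}$. Under \eqref{growth}, summing over $j>k$ yields $\sqrt{\mu_k}\,|f_k-f_N|\leq Cr\sum_{j>k}2^{-\eta(j-k)/2}\sqrt{e_j}$. In both cases we conclude by Young's convolution inequality, noting that $f_0=\kappa(f)$.
\end{proof}

\subsection{Return to the unit ball}

\begin{lem}\label{return}
Under Assumptions \ref{a1} and \ref{a2}, for $R\geq2$ and $v\in\rd$,
$$
1-\E_v[e^{-\zeta_1/R^2};\zeta_1<\sigma_R]\leq C(\lv/R)^{\eta/2}.
$$
\end{lem}

\begin{proof}
We may assume that $1<|v|\leq R/4$. Let ${\bf e}$ be an independent exponential time with mean $R^2$. The left side equals $\PR_v(\zeta_1>{\bf e}\land\sigma_R)$.

For $1/2\leq r\leq R/8$, let $w(x)=\PR_x(\zeta_r>{\bf e}\land\sigma_R)$ on $O=\{r<|x|<R\}$. By (F1) and (F2), $w$ is the solution of $-Lw=(1-w)/R^2$ with boundary values $0$ on the inner sphere and $1$ on the outer one. So it minimizes $\int_O(\frac12|\nabla w|^2+R^{-2}(1-w)^2)\dd\mu$ among functions with these boundary values. Comparing with $1-\chi_{R/2}$, and using Assumption \ref{a2} with $\eta<2$,
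$$
\int_O|\nabla w|^2\dd\mu\leq CR^{-2}\mu(O)\leq C(r/R)^\eta n(r)/r^2.
$$
As $w$ vanishes on the inner sphere, the Poincar\'e inequality shows that the $\mu$-average of $w^2$ on $\{r<|x|<4r\}$ is at most $C(r/R)^\eta$. By (F1), $w(x)\leq C(r/R)^{\eta/2}$ when $|x|=2r$.

We use this with $r=2^{-j}|v|$ for $j=1,2,\dots$, until $r\leq1$. The strong Markov property and the lack of memory of ${\bf e}$ give $\PR_v(\zeta_1>{\bf e}\land\sigma_R)\leq C\sum_{j\geq1}(2^{-j}|v|/R)^{\eta/2}$.
\end{proof}

\subsection{Technical estimates}\label{tech}

\begin{proof}[Proof of \eqref{e1}--\eqref{e4}]
By Assumption \ref{a1}, $K(R)\geq cR^4n(R)$, and $K(2R)-K(R)$ is comparable to $R^4n(R)$. As $K$ is monotone, this gives \eqref{e4}. Assumption \ref{a2} and summation over dyadic annuli give \eqref{e1} and $K(R)\leq CR^{6-\eta}$, so $\Phi_R\to0$. Since $\mu(B_R\setminus B_{\delta R})=o(\mu(B_R))$, both $|b_R|/R$ and $R^2/T_R=K(R)/(R^4\mu(B_R))$ are at most $\delta+o(1)$ for every $\delta\in(0,1)$. This proves \eqref{e2}.

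By H\"older's inequality, $|b_R|^2\leq(K(R)/\mu(B_R))^{1/2}$ and $\int_{B_r}\lv^2\dd\mu\leq(K(r)\mu(B_r))^{1/2}$. This gives \eqref{e3} for $r\leq R$. For $r>R$, we use in addition that $|v-b_R|\leq2|v|$ outside $B_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
Assumption \ref{a1} holds, and $m_R$ converges, locally uniformly off the origin, to a multiple of $|v|^{-\beta}\gamma(v/|v|)^{-\beta}$. So Theorem \ref{th2} applies, and (g) is its point (c) with $R=\e^{-1/2}$.

For $\beta\geq d$, choose $R$ with $T_R=1/\e$. Up to a positive constant, $T_R$ is equivalent to $R^6$ if $\beta>d+4$, to $R^6/\log R$ if $\beta=d+4$, to $R^{3\alpha}$ if $d<\beta<d+4$, and to $R^2\log R$ if $\beta=d$. Hence $R^{-3}$ is equivalent to a constant times the stated normalization. It remains to compare the centerings.

If $\beta>d+1$, then $R^{-3}T_R(b-b_R)=R^3K(R)^{-1}\int_{|v|>R}(v-b)\dd\mu$. This converges, and its limit is $0$ when $\beta\geq d+4$. If $\beta\in[d,d+1)$, then $R^{-3}T_Rb_R=R^3K(R)^{-1}\int_{B_R}v\dd\mu$ converges. If $\beta=d+1$, then $R\e^{1/3}$ has a positive limit, so $R^{-3}T_R$ and $b_R-b_{\e^{-1/3}}$ both converge. In the stable cases the change of centering thus only adds a drift to $S$.
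\end{proof}

\end{document}
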